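\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}\newtheorem{defn}{Definition}
\theoremstyle{plain}\newtheorem{thm}{Theorem}\newtheorem{lem}{Lemma}\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{One-Bit Channel Selection Dynamics with Hidden Interferers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the simplest decentralized channel selection rule, in which a player that detects interference draws a new channel at random. Its behavior is well understood when every conflict is detected by both parties. With hidden interferers, a player may disturb arbitrarily many others without noticing, and the convergence bounds known to us for one-bit rules are exponential in the number of players. We solve this problem for the uniform rule. Give load $2h+b$ to a player that hears $b$ neighbors mutually and $h$ neighbors one-sidedly, and let $L$ be the maximal load. With $n$ players, $K\ge L+1$ channels and $\varepsilon=1-L/K$, the dynamics converge from every initial allocation in time $O(\varepsilon^{-1}\log n)$. Moreover, every individual player draws only $O(\log(2/\varepsilon))$ times in expectation. The threshold $L+1$ is exact, and both bounds are tight up to constants. This extends the $O(n\log\Delta)$ theorem of Bertschinger et al.\ to asymmetric sensing and strengthens it to a guarantee for each player. We also find the exact threshold for additive interference with arbitrary gains and an adversarial schedule.
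\end{abstract}

\section{Introduction}

Access points that share a frequency band often belong to different owners and cannot exchange messages. Each one can still tell whether its own transmissions fail. It is therefore natural to ask which channel allocations can be reached, and how quickly, using this single bit of feedback.

Leith and Clifford \cite{LC} proposed a learning rule of this kind. It finds an interference-free allocation whenever one exists, but the general bounds on its running time are exponential in the number of players \cite{DOS,DBL}. Much more is known when the number of channels exceeds the maximal degree $\Delta$ of the interference graph. Chakrabarty and de Supinski \cite{CS} analyzed the rule in which a random conflicted player draws a uniform channel out of $\Delta+1$. They proved that $O(n\Delta)$ draws suffice in expectation and conjectured $O(n\log\Delta)$. Bertschinger, Lengler, Martinsson, Meier, Steger, Truji\'c and Welzl \cite{BL} proved the conjecture. A related drift analysis was recently given for population protocols \cite{PP}.

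These fast convergence results assume that a conflict is visible at both of its ends. In a wireless network this often fails, since transmission powers differ and receivers are not located at their transmitters. Checco and Leith \cite{CL} studied one-bit learning under such sensing restrictions. They gave conditions for almost sure convergence, again with an exponential bound. We know of no polynomial bound for a one-bit rule when the number of channels depends only on how many interferers a player hears.

The difficulty is that the number of conflicts no longer decreases on average. Suppose that a player hears one neighbor and is heard by $M$ others. Its draw may remove a single conflict, while it creates $M/K$ new ones in expectation.

In this paper we show that $M$ is irrelevant. Each one-sided interferer costs its listener two channels, and each mutual interferer costs one. A single additional channel then gives the same convergence time and the same number of draws, up to constants, as in a symmetric network. In particular, $2d+1$ channels suffice if every player hears at most $d$ others. Our bound on the number of draws holds for each player separately, which to our knowledge is new even in the symmetric case.

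The proof uses several known ideas. As in \cite{CS}, a uniform draw harms any given neighbor with probability only $1/K$. As in \cite{BL}, the logarithmic bound comes from the gain made when one draw resolves two conflicts. The factor of two appears in the existence theorems for majority colorings of digraphs \cite{GKP,KS}, which are proved with a potential weighted by a Perron vector. We replace global potentials by inequalities for a single player, evaluated at the worst player. We close these inequalities by integrating them against a test function, a standard method for nonlinear parabolic inequalities \cite{MP}.

Section II defines the model, and Section III presents the dynamics and our results. Section IV bounds the number of draws, and Section V bounds the convergence time. Section VI shows that the bounds are tight. Section VII concludes.

\section{Networks with Hidden Interferers}

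There are $n$ players and $K$ channels. An allocation $\mathbf c$ assigns a channel $c_u$ to each player $u$.

\subsection{Sensing Graphs}

\begin{defn}[Sensing Graph]
A sensing graph specifies, for each player $u$, a set $S(u)$ of other players that $u$ \emph{hears}. A pair $uv$ is an \emph{edge} if at least one of its ends hears the other. We set $\sigma_{uv}=2$ if both do (a \emph{mutual} edge), and $\sigma_{uv}=1$ otherwise.
\end{defn}

An edge $uv$ is \emph{in conflict} if $c_u=c_v$. Player $u$ is \emph{alerted} if $c_u=c_v$ for some $v\in S(u)$. An allocation is \emph{proper} if no player is alerted or, equivalently, if no edge is in conflict.

\begin{defn}[Load]
The load of a sensing graph is
\begin{equation}
L=\max_u\sum_{v\in S(u)}\frac{2}{\sigma_{uv}}.\label{load}
\end{equation}
\end{defn}

A player that hears $h$ players one-sidedly and $b$ players mutually contributes $2h+b$. The number of players that hear $u$ one-sidedly is unrestricted. If all edges are mutual then $L=\Delta$. We assume $L\ge1$, and note that $|S(u)|\le L\le 2n$.

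\subsection{Additive Interference}

\begin{defn}[Additive Network]
Player $v$ causes interference $G_{uv}\ge0$ to player $u\ne v$ when they share a channel. Player $u$ has a tolerance $\theta_u>0$ and is alerted if $\sum_{v\neq u:\,c_v=c_u}G_{uv}\ge\theta_u$. With $\gamma_{uv}=\min\{1,G_{uv}/\theta_u\}$, the load of the network is
\[
\Lambda=2\max_u\sum_{v\ne u}\gamma_{uv}.
\]
\end{defn}

Player $u$ is alerted exactly when $\sum_{v\ne u:\,c_v=c_u}\gamma_{uv}\ge1$. This model covers individual targets for the signal to interference and noise ratio, with arbitrary fixed powers and gains.

\section{One-Bit Asynchronous Dynamics}

A \emph{draw} by a player replaces its channel with a uniformly random one of the $K$ channels, independently of the past. The old channel may be drawn again.

\begin{defn}[One-Bit Dynamics]
Each player has an independent Poisson clock of rate 1. When its clock rings, the player draws if it is alerted and does nothing otherwise. We write $T$ for the first time at which the allocation is proper, and $D_u$ for the total number of draws of player $u$.
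\end{defn}

Each successive draw is made by a uniformly random alerted player. If all edges are mutual and $K=\Delta+1$, the sequence of allocations is therefore the process studied in \cite{CS,BL}.

\begin{thm}[Main Result]\label{main}
Consider a sensing graph with $n$ players and load $L$. Let $K\ge L+1$ and $\varepsilon=1-L/K$. From every initial allocation:
\begin{enumerate}
\item Every player $u$ satisfies $\E D_u\le C\log_2(2/\varepsilon)$, where $C$ is an absolute constant.
\item For all $t\ge0$, $\Pr(T>t)\le nLe^{-\varepsilon t}$. Hence $\E T\le(1+\ln(nL))/\varepsilon$.
\end{enumerate}
\end{thm}

The two parts are proved in Sections IV and V. At the threshold $K=L+1$ they give $O(\log(L+1))$ draws per player and time $O(L\log n)$. Proposition \ref{tight} shows that the threshold and both bounds are optimal for every combination of mutual and one-sided sensing.

For additive networks we allow any order of play.

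\begin{thm}\label{add}
Consider an additive network with $K>\Lambda$, and let $\varepsilon=1-\Lambda/K$. At each step, an adversary that knows the entire past selects an alerted player, which then draws. The process stops when no player is alerted. From every initial allocation, $\E D_u\le1/\varepsilon$ for every player $u$.
\end{thm}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\section{The Number of Draws of a Player}

In this section and the next, the assumptions of Theorem \ref{main} hold. In particular,
\begin{equation}
\frac1K\le\varepsilon<1,\qquad \frac1K\sum_{v\in S(u)}\frac1{\sigma_{uv}}\le\frac{1-\varepsilon}{2}.\label{slack}
\end{equation}

Call a conflict \emph{fresh} if at least one end of its edge has already drawn. The allocation, together with the set of players that have drawn, is a finite Markov chain. All the expectations below are thus bounded and smooth functions of $t$. Let $A_u$ be the indicator that $u$ is alerted, and define
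\[
a_u=\E A_u,\qquad q_{uv}=\Pr(uv\text{ is in conflict}),\qquad p_{uv}=\Pr(uv\text{ is in fresh conflict}).
\]
Player $u$ draws at rate $A_u$, so
\begin{equation}
\E D_u=\int_0^\infty a_u(t)\,dt.\label{comp}
\end{equation}

\begin{lem}\label{edge}
For every edge $uv$, both $x=q_{uv}$ and $x=p_{uv}$ satisfy
\[
x'\le-\sigma_{uv}\,x+\frac{a_u+a_v}{K}.
\]
\end{lem}
\begin{IEEEproof}
Let $X$ be the indicator of the relevant event. It changes only when $u$ or $v$ draws, and after such a draw it equals 1 with probability $1/K$. Hence $x'=\E[(A_u+A_v)(1/K-X)]$. If $X=1$, then each end that hears the other is alerted, so $A_u+A_v\ge\sigma_{uv}$.
\end{IEEEproof}

Fix a player $u$. Let $N$ be the number of players in $S(u)$ that share its channel, and let $m$ be the number of alerted players in $S(u)$. Suppressing the index $u$, write $A=A_u$, $a=a_u$, and
\[
f=\sum_{v\in S(u)}p_{uv},\qquad U=\sum_{v\in S(u)}\frac{p_{uv}}{\sigma_{uv}},\qquad g=\Pr(N\ge2),\qquad \mu=\frac{\E m}{K},\qquad y=\frac{\E[Am]}{K}.
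\]
Note that $0\le U\le f$ and $U(0)=0$. The next lemma shows that double conflicts, measured by $g$, give additional negative drift.

\begin{lem}\label{balance}
For every player $u$,
\begin{align}
U'&\le-g-\frac{1+\varepsilon}{2}\,a+\frac1K\sum_{v\in S(u)}\frac{a_v}{\sigma_{uv}}+2e^{-t},\label{U1}\\
U'&\le-\frac U2+\mu+e^{-t}.\label{U2}
\end{align}
\end{lem}
\begin{IEEEproof}
Suppose that at time $t$ player $u$ hears a conflict that is not fresh. Then $u$ has been alerted throughout $[0,t]$ and has not drawn, so its clock has not rung. This has probability at most $e^{-t}$. Outside this event, $\min\{N,2\}$ is at most the number of fresh conflicts that $u$ hears. Since $\E\min\{N,2\}=a+g$, we obtain
\begin{equation}
a+g\le f+2e^{-t}.\label{fresh}
\end{equation}
By Lemma \ref{edge} and \eqref{slack},
\begin{equation}
U'\le-f+\frac{1-\varepsilon}{2}\,a+\frac1K\sum_{v\in S(u)}\frac{a_v}{\sigma_{uv}}.\label{U0}
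\end{equation}
Bounding $f$ from below by \eqref{fresh} gives \eqref{U1}. For \eqref{U2}, observe that the last term of \eqref{U0} is at most $\mu$. The middle term is at most $f/2+e^{-t}$ by \eqref{fresh}, and $f\ge U$.
\end{IEEEproof}

We also need double conflicts to be frequent when the players heard by $u$ are active. The following lemma provides this without any assumption on the correlations between players.

\begin{lem}\label{double}
For every player $u$,
\begin{equation}
g'\ge-4g+y-\frac aK,\qquad y'\ge-5y+\mu^2-\frac{2\mu}{K}.\label{gy}
\end{equation}
\end{lem}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

We now combine these inequalities at a player whose activity is maximal on a given time scale.

\begin{lem}\label{window}
For every player $v$ and every $s\ge1$,
\[
\int_s^{2s}a_v(t)\,dt\le5\cdot10^4\,\min\left\{1,\frac1{\varepsilon s}\right\}.
\]
\end{lem}
\begin{IEEEproof}
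Write $\ip{x}{z}=\int_0^\infty x(t)z(t)\,dt$, and set
\[
\varphi(t)=(t+4)e^{-t/s},\qquad\psi(t)=(t+4)^2e^{-t/s}.
\]
Direct computation gives
\begin{equation}
\varphi'\le\frac\varphi4,\qquad-\psi\le\psi'\le2\varphi,\qquad\ip{\varphi}{e^{-t}}\le5,\qquad\ip{\psi}{e^{-t}}\le26,\qquad\ip{\psi}{1}\le26s^3.\label{test}
\end{equation}
Choose $u$ to maximize $\ip{\psi}{a_u}$. For this player, define
\[
R=\ip{\psi}{a},\qquad J=\ip{\psi}{\mu^2}.
\]
Since $|S(u)|\le K$, maximality gives $\ip{\psi}{\mu}\le R$.

\emph{Step 1: double conflicts control $J$.} For $x=g$ and $x=y$, integration by parts gives
\[
\ip{\psi}{x'}=-\psi(0)x(0)-\ip{\psi'}{x}\le\ip{\psi}{x}.
\]
Integrating \eqref{gy} against $\psi$ therefore yields
\[
\ip{\psi}{y}\le5\ip{\psi}{g}+\frac RK,\qquad J\le6\ip{\psi}{y}+\frac{2R}K.
\]
As $1/K\le\varepsilon$, it follows that
\begin{equation}
J\le30\left(\ip{\psi}{g}+\varepsilon R\right).\label{s1}
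\end{equation}

\emph{Step 2: $J$ controls $U$.} Since $U(0)=0$, we have $\ip{\varphi}{U'}=-\ip{\varphi'}{U}\ge-\ip{\varphi}{U}/4$. Since $\varphi^2/\psi=e^{-t/s}$, the Cauchy--Schwarz inequality gives $\ip{\varphi}{\mu}\le\sqrt{Js}$. Integrating \eqref{U2} against $\varphi$, we obtain
\begin{equation}
\ip{\varphi}{U}\le20+4\sqrt{Js}.\label{s2}
\end{equation}

\emph{Step 3: the balance at the maximal player.} Similarly, $\ip{\psi}{U'}\ge-2\ip{\varphi}{U}$. Integrate \eqref{U1} against $\psi$ and use \eqref{s2}. With $B=92+8\sqrt{Js}$, the result is
\begin{equation}
\ip{\psi}{g}+\frac{1+\varepsilon}{2}R\le B+\frac1K\sum_{v\in S(u)}\frac{\ip{\psi}{a_v}}{\sigma_{uv}}.\label{s3}
\end{equation}
We bound the last term in two ways. By maximality and \eqref{slack}, it is at most $(1-\varepsilon)R/2$. It is also at most $\ip{\psi}{\mu}\le\sqrt{26Js^3}$, by Cauchy--Schwarz and \eqref{test}. Hence
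\begin{equation}
\ip{\psi}{g}+\varepsilon R\le B,\qquad\frac R2\le B+\sqrt{26Js^3}.\label{s4}
\end{equation}

\emph{Step 4: solving the inequalities.} By \eqref{s1} and \eqref{s4}, $J\le2760+240\sqrt{Js}$. Since $s\ge1$, the number $z=\sqrt{J/s}$ satisfies $z^2\le2760+240z$, so $z\le251$. Thus $B\le2100s$, and \eqref{s4} gives
\[
R\le\min\left\{6760s^2,\ \frac{2100s}{\varepsilon}\right\}.
\]
Finally, $\psi\ge s^2e^{-2}$ on $[s,2s]$, and $\ip{\psi}{a_v}\le R$ for every player $v$. The lemma follows because $6760e^2<5\cdot10^4$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}, Part 1]
Apply Lemma \ref{window} with $s=2^j$ for $j=0,1,\dots$. By \eqref{comp},
\[
\E D_u\le1+5\cdot10^4\sum_{j\ge0}\min\left\{1,\frac{1}{\varepsilon2^j}\right\}\le1+5\cdot10^4\left(3+\log_2\frac1\varepsilon\right).
\]
So $C=2\cdot10^5$ suffices. We have not tried to optimize this constant.
\end{IEEEproof}

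\section{Convergence Time}

The time bound needs only Lemma \ref{edge}, now evaluated at a maximal edge.

\begin{IEEEproof}[Proof of Theorem \ref{main}, Part 2]
For an edge $uv$, let $r_{uv}(t)=e^{\varepsilon t}\sigma_{uv}q_{uv}(t)$, so that $r_{uv}(0)\le2$. Fix a horizon $t_0$, and let $Q$ be the maximum of $r_{uv}(t)$ over all edges and all $t\le t_0$. For such $t$, the union bound and \eqref{load} give
\begin{equation}
a_u(t)\le\sum_{v\in S(u)}q_{uv}(t)\le\frac L2\,Qe^{-\varepsilon t}.\label{aQ}
\end{equation}
Let $\kappa=\sigma_{uv}-\varepsilon>0$. By Lemma \ref{edge} and \eqref{aQ},
\[
r_{uv}'\le-\kappa\,r_{uv}+\sigma_{uv}(1-\varepsilon)Q\le\kappa\,(Q-r_{uv}).
\]
Therefore $r_{uv}(t)\le2e^{-\kappa t}+(1-e^{-\kappa t})Q$. Applying this at an edge and a time that attain the maximum shows that $Q\le2$.

Since $t_0$ was arbitrary, \eqref{aQ} gives $a_u(t)\le Le^{-\varepsilon t}$ for all $t$. If $T>t$ then some player is alerted at time $t$, so $\Pr(T>t)\le nLe^{-\varepsilon t}$. Integrating $\min\{1,nLe^{-\varepsilon t}\}$ gives the bound on $\E T$.
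\end{IEEEproof}

The same argument applies when players act simultaneously in slots.

\begin{prop}
Suppose that in each slot every alerted player independently draws with probability $\rho$. If $\rho=\varepsilon$, the allocation after $t$ slots is proper with probability at least $1-nL(1-\varepsilon^2)^t$. If there are no mutual edges and $\rho=1$, this probability is at least $1-nL(1-\varepsilon)^t$.
\end{prop}
\begin{IEEEproof}
A conflict at time $t+1$ either was present at time $t$ and neither end drew, or was produced by a draw of one end. A draw is independent of the new channel of the other end. Hence
\[
q_{uv}(t+1)\le(1-\rho)^{\sigma_{uv}}q_{uv}(t)+\rho\,\frac{a_u(t)+a_v(t)}{K}.
\]
Let $Q_t=\max_{uv}\sigma_{uv}q_{uv}(t)$. Then $Q_0\le2$ and $a_u(t)\le LQ_t/2$, so
\[
Q_{t+1}\le Q_t\,\max_{uv}\left[(1-\rho)^{\sigma_{uv}}+\sigma_{uv}\,\rho\,(1-\varepsilon)\right].
\]
For $\rho=\varepsilon$ the bracket equals $1-\varepsilon^2$ for both values of $\sigma_{uv}$. For $\rho=\sigma_{uv}=1$ it equals $1-\varepsilon$. Summing $a_u(t)$ over the players completes the proof.
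\end{IEEEproof}

\section{Tight Examples}

Fix integers $h,b\ge0$ with $L=2h+b\ge1$. Let $H_{h,b}$ be the sensing graph on $\mathbb Z_{L+1}$ with $S(u)=\{u+1,\dots,u+h+b\}$. Player $u$ hears the first $h$ of these players one-sidedly and the remaining $b$ mutually. The load is $L$, and every pair of players is an edge.

\begin{prop}\label{tight}
If $K\le L$, then $H_{h,b}$ has no proper allocation. If $K\ge L+1$ and $\varepsilon=1-L/K$, then:
\begin{enumerate}
\item When all players of $H_{h,b}$ start on the same channel, $\E D_u\ge\max\{1/2,\ln(1/\varepsilon)\}$ for every $u$.
\item On $M$ disjoint copies of $H_{h,b}$, some initial allocation has $\E T\ge(\ln M)/(2\varepsilon)$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
An allocation is proper exactly when it uses $L+1$ distinct channels, which proves the first claim. A player that draws shares its old channel, so this channel stays occupied. If $j$ channels are occupied, a draw thus increases $j$ by one with probability $(K-j)/K$ and otherwise leaves it unchanged.

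Starting from $j=1$, the expected total number of draws is
\[
\sum_{j=1}^{L}\frac{K}{K-j}\ge\max\left\{L,\ K\ln\frac1\varepsilon\right\}.
\]
By symmetry it is divided equally among the $L+1\le K$ players. This proves Part 1.

For Part 2, start each copy with $j=L$. Until a copy becomes proper, it has exactly one conflict and at most two alerted players, and each draw makes it proper with probability $\varepsilon$. Its convergence time therefore dominates an exponential variable of rate $2\varepsilon$. The copies are independent, and the expected maximum of $M$ such variables is at least $(\ln M)/(2\varepsilon)$.
\end{IEEEproof}

For $M\ge L+1$ we have $n=M(L+1)\le M^2$, so Part 2 gives $\E T=\Omega(\varepsilon^{-1}\log n)$.

The condition of Theorem \ref{add} is also exact. On $H_{h,0}$, take $\theta_u=1$, and $G_{uv}=1$ for $v\in S(u)$ and $0$ otherwise. Then $\Lambda=2h$, and with $K=\Lambda$ channels some player is always alerted.

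\section{Conclusion}

We determined the worst-case behavior of uniform one-bit channel selection under asymmetric sensing. The number of channels required is exactly $L+1$. The convergence time has order $\varepsilon^{-1}\log n$ for large $n$, and the number of draws of a player has order $\log(2/\varepsilon)$. None of these bounds depends on how many others a player disturbs without hearing them.

Our threshold is a worst-case statement over networks of a given load. A particular network may converge with fewer channels, and our results do not characterize when this happens.

\appendices
\section{Proof of Lemma \ref{double}}
\begin{IEEEproof}
Throughout, we use $m\le|S(u)|\le K$.

Consider the event $\{N\ge2\}$. A draw by a player other than $u$ changes $N$ by at most one. The event can therefore end only if $u$ draws, or if $N=2$ and one of these two players draws. So it ends at rate at most 3.

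When $N=1$, at least $m-1$ alerted players of $S(u)$ are not on channel $c_u$. Each of them draws $c_u$ at rate $1/K$, which makes $N=2$. Hence
\[
g'\ge-3g+\frac1K\E\left[\mathbf 1_{\{N=1\}}(m-1)\right].
\]
Since $\mathbf 1_{\{N=1\}}(m-1)\ge Am-K\mathbf 1_{\{N\ge2\}}-A$, the first inequality of \eqref{gy} follows.

For the second inequality, write $Ky=\sum_{v\in S(u)}\Pr(A_u=A_v=1)$. An alerted player stops being alerted only if it draws, or if it hears exactly one conflict and the other end of that conflict draws. Each event $\{A_u=A_v=1\}$ thus ends at rate at most 4.

Now suppose that $u$ is not alerted and that $v\in S(u)$ is. Choose $z\in S(v)$ with $c_z=c_v$. There are at least $m-2$ alerted players in $S(u)\setminus\{v,z\}$. If one of them draws $c_u$, then $u$ becomes alerted, while $v$ stays alerted because $v$ and $z$ have not moved. In such a state the event $\{A_u=A_v=1\}$ begins at rate at least $(m-2)/K$. Summing over $v$ gives
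\[
Ky'\ge-4Ky+\frac1K\E\left[(1-A)\,m(m-2)\right].
\]
Finally, by Jensen's inequality and $m\le K$,
\[
\E\left[(1-A)\,m(m-2)\right]\ge\E m^2-2\E m-\E[Am^2]\ge K^2\mu^2-2K\mu-K^2y.
\]
Substituting and dividing by $K$ completes the proof.
\end{IEEEproof}

\section{Proof of Theorem \ref{add}}
\begin{IEEEproof}
Let $D_u(t)$ be the number of draws of $u$ in the first $t$ steps, with all variables frozen once the process stops. Let $F_u(t)$ be the sum of $\gamma_{uv}$ over those $v\ne u$ that share the channel of $u$ and satisfy $D_u(t)+D_v(t)\ge1$. We claim that
\[
Z_u(t)=F_u(t)+\max\{D_u(t)-1,0\}-\frac1K\sum_{v\ne u}\gamma_{uv}\left(D_u(t)+D_v(t)\right)
\]
is a supermartingale. Condition on the past and on the player that the adversary selects.

If $v\ne u$ draws, then $F_u$ increases by at most $\gamma_{uv}/K$ in expectation. The last term of $Z_u$ decreases by exactly this amount.

If $u$ draws, then the new value of $F_u$ has expectation $\sum_v\gamma_{uv}/K$, which again equals the decrease of the last term. The expected change of $Z_u$ is therefore $-F_u(t)$ at the first draw of $u$, and $1-F_u(t)$ at a later draw. At a later draw, every player on channel $c_u$ other than $u$ is counted in $F_u(t)$. Since $u$ is alerted, $F_u(t)\ge1$. This proves the claim.

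We have $Z_u(0)=0$ and $F_u\ge0$. Let $u$ maximize $\E D_u(t)$, and call this maximum $D^*\le t$. Then $\E Z_u(t)\le0$ gives
\[
D^*-1\le\frac{2D^*}{K}\sum_{v\ne u}\gamma_{uv}\le(1-\varepsilon)D^*.
\]
Hence $D^*\le1/\varepsilon$ for every $t$, and the theorem follows by monotone convergence.
\end{IEEEproof}

\end{document}
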